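\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage{hyperref}

\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of scattering for DMNLS]{A short proof of large data scattering \\ for the dispersion-managed NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kawakami and Murphy on large-data scattering in a weighted Sobolev space for the defocusing dispersion-managed nonlinear Schr\"odinger equation. We obtain the pseudoconformal energy estimate from a change of variables and show directly that the pseudoconformal energy is bounded. Scattering then follows from a single absorption argument, valid in all dimensions. The proof also covers the one-dimensional powers $4<p\leq 3+\sqrt5$ and, with a brief addition, the mass-critical power in every dimension. Both cases were left open by Kawakami and Murphy.
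\end{abstract}

\maketitle

\section{Introduction}

This note concerns the long-time behavior of solutions to the defocusing dispersion-managed nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
i\partial_t u+\Delta u=\int_0^1 e^{-i\sigma\Delta}\bigl[|e^{i\sigma\Delta}u|^p e^{i\sigma\Delta}u\bigr]\,d\sigma,\quad (t,x)\in\R\times\R^d.
\end{equation}
Equations of this type go back to Gabitov and Turitsyn \cite{GT} and describe pulses in optical fibers whose dispersion alternates rapidly in sign. See \cite{CHL,Kowalski} for the Cauchy problem and \cite{CLL,KM,MVH} for the asymptotics of small solutions.

\bigskip

\textbf{Large-data scattering.} We take data in $\Sigma=\{f\in H^1:xf\in L^2\}$. A solution is a continuous $\Sigma$-valued function that satisfies \eqref{nls} in $H^{-1}$. We prove the following.

\begin{theorem}\label{T}
Let $d\geq1$ and $\frac4d\leq p<\infty$, with $p\leq\frac4{d-2}$ if $d\geq3$. For each $u_0\in\Sigma$, equation \eqref{nls} has a unique solution $u\in C(\R;\Sigma)$ with $u(0)=u_0$, and there are unique $u_\pm\in\Sigma$ such that
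\[
\lim_{t\to\pm\infty}\|e^{-it\Delta}u(t)-u_\pm\|_\Sigma=0.
\]
\end{theorem}

Theorem~\ref{T} contains the main result of Kawakami and Murphy \cite[Theorem~1.3]{KM}. They proved global existence in the same range, and scattering when $p>\frac4d$ and $d\geq2$, or $p>3+\sqrt5$ and $d=1$. They left open the cases $d=1$, $4<p\leq3+\sqrt5$ and $d\geq1$, $p=\frac4d$. For $p=\frac4d$, scattering in $L^2$ is known for small data \cite{CLL,KM} and, when $d=2$, for data dilated to a sufficiently large scale \cite{Murphy}. We know of no other proof of the theorem of \cite{KM}, and of no earlier treatment of the two remaining cases.

The proof in \cite{KM} combines two virial computations with the conservation of energy to reach a pseudoconformal identity. For $\frac4d<p<\frac8d$, this yields the growing bound $\|(x+2it\nabla)u\|_2\lesssim\langle t\rangle^{2-dp/4}$. The growth dictates the rest of the argument. One needs critical space-time norms whose time exponents diverge as $p\downarrow\frac4d$, a companion Strichartz pair for each of them, and a separate argument for $d=1$, which is where the threshold $3+\sqrt5$ appears.

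\bigskip

\textbf{The simplified argument.} We make two changes. First, we replace the virial computations by the observation that multiplying the data by $e^{ia|x|^2/4}$ acts on a free wave as a translation in inverse time. Together with the convexity of the potential energy $h(t)$, this shows that the pseudoconformal energy $\E\geq t^2h$ obeys
\[
\E'\leq(2-\kappa)\,t\,h,\qtq{where}\kappa=\tfrac{dp}2-2.
\]
The derivation needs no integration by parts, regularization, or conservation of energy.

Second, we show that the growth never occurs. For $0<\kappa<2$, the bound $h\leq t^{-2}\E$ gives $t^{-2}\E\lesssim t^{-\kappa}$, as in \cite{KM}. But the Gagliardo--Nirenberg inequality gives the superlinear bound $h\lesssim(t^{-2}\E)^{1+\kappa/2}$. Hence $\E'\lesssim t^{-1-\kappa^2/2}\E$, and $\E$ is bounded. One fixed set of exponents then serves for both local existence and scattering, in all dimensions and for all powers.

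Several ingredients are taken from \cite{KM} and reproved below in the form we need. These are the use of Strichartz and Klainerman--Sobolev estimates in the averaging variable, the time reversal symmetry, the exponents \eqref{exponents} (used there for small data, cf.\ \cite{CW}), and the argument behind the `shifted Strichartz estimate', which was in turn inspired by \cite{Kawakami}. The inequality in Lemma~\ref{L:PC} is also implicit in \cite[Lemma~5.1]{KM}; only its proof is different. A related virial identity appears in \cite{ChoiHongLee}, and the compatibility of $x+2it\nabla$ with \eqref{nls} was noticed in \cite{MVH}.

For the standard NLS, the pseudoconformal law is due to Ginibre and Velo \cite{GV}, inversion of time was used for scattering by Tsutsumi and Yajima \cite{TY}, and conservation laws were derived without regularization by Ozawa \cite{Ozawa}. Uniform bounds on $(x+2it\nabla)u$ also play a central role in the recent works \cite{BFGV,BFGO} on the mass-subcritical NLS. The latter upgrades a growing bound to a uniform one by a Strichartz bootstrap.

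\subsection{Organization of the paper}

Section~\ref{S:prelim} contains the notation and basic estimates. Section~\ref{S:main} proves Theorem~\ref{T} except for scattering at $p=\frac4d$, and so gives a complete proof of \cite[Theorem~1.3]{KM}. Section~\ref{S:critical} treats the remaining case.

\section{Preliminaries}\label{S:prelim}

We write $\|\cdot\|_a$ for the norm of $L^a(\R^d)$ and $a'$ for the dual exponent. We set $\langle f,g\rangle=\int f\bar g\,dx$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $\hat f(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}f(x)\,dx$, and
\[
U(s)=e^{is\Delta},\quad F(z)=|z|^pz,\quad M_a=e^{ia|x|^2/4}.
\]
Throughout, $d$ and $p$ are as in Theorem~\ref{T}. Thus $H^1\subset L^{p+2}$,
\[
\kappa:=\tfrac{dp}2-2\geq0,\qtq{and}s_c:=\tfrac d2-\tfrac2p\in[0,1].
\]
We fix the exponents
\begin{equation}\label{exponents}
q=p+2,\quad r=\tfrac{2dq}{dq-4},\quad r_c=\tfrac{dpq}4.
\end{equation}
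They lie in $(2,\infty)$ and satisfy
\begin{equation}\label{scaling}
\tfrac2q+\tfrac dr=\tfrac d2,\quad \tfrac d{r_c}+s_c=\tfrac dr,\quad \tfrac p{r_c}+\tfrac1r=\tfrac1{r'},\quad \tfrac pq+\tfrac1q=\tfrac1{q'}.
\end{equation}

We quote four classical inequalities. The first two are the dispersive and Strichartz estimates (see \cite[Chapter~2]{Cazenave}):
\begin{align}
\|U(s)f\|_r&\lesssim|s|^{-2/q}\|f\|_{r'},\label{dispersive}\\
\|U(s)f\|_{L_s^q(\R;L^r)}&\lesssim\|f\|_2.\label{strichartz}
\end{align}
The third is the Hardy--Littlewood--Sobolev inequality \cite[Theorem~4.3]{LL}:
\begin{equation}\label{HLS}
\bigl\||s|^{-2/q}*G\bigr\|_{L^q(\R)}\lesssim\|G\|_{L^{q'}(\R)}.
\end{equation}
The fourth is the Gagliardo--Nirenberg inequality \cite{Nirenberg}:
\begin{equation}\label{GN}
\|f\|_b\lesssim\|f\|_a^{1-\alpha}\|\nabla f\|_a^\alpha\qtq{if}2\leq a\leq b<\infty\qtq{and}\alpha=\tfrac da-\tfrac db\leq1.
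\end{equation}

For $s>0$, the Galilean operator satisfies
\begin{equation}\label{J}
J(s):=x+2is\nabla=U(s)xU(-s)=M_{1/s}(2is\nabla)M_{-1/s}.
\end{equation}
Applying \eqref{GN} to $M_{-1/s}U(s)f$ therefore gives, for the same $a,b,\alpha$,
\begin{equation}\label{KS}
\|U(s)f\|_b\lesssim s^{-\alpha}\|U(s)f\|_a^{1-\alpha}\|U(s)xf\|_a^\alpha.
\end{equation}

We put $\Lambda f=(f,xf,\nabla f)$ and $\|f\|_\Sigma=\|\Lambda f\|_2$, and we let
\[
\Lambda_s=U(s)\Lambda U(-s)=(1,J(s),\nabla).
\]
This formula shows that $U$ is a strongly continuous group on $\Sigma$. Since $F$ commutes with $M_a$, the chain rule and \eqref{J} give $|\Lambda_sF(w)|\leq(p+1)|w|^p|\Lambda_sw|$. By H\"older's inequality,
\begin{equation}\label{chain}
\|\Lambda_sF(w)\|_{r'}\lesssim\|w\|_{r_c}^p\|\Lambda_sw\|_r.
\end{equation}
The next lemma controls the first factor on the right, for both short and long times.

\begin{lemma}[Averaged decay]\label{L:decay}
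For $f\in\Sigma$ and $t\geq1$,
\[
\int_t^{t+1}\|U(s)f\|_{r_c}^q\,ds\lesssim t^{-2}\|\langle x\rangle f\|_2^q.
\]
\end{lemma}

\begin{proof}
Let $\alpha=\max\{s_c,\frac2q\}\leq1$ and define $a$ by $\frac da=\frac d{r_c}+\alpha$. As $s_c\leq\alpha\leq s_c+\frac2q$, the relations \eqref{scaling} give $2\leq a\leq r$. Thus $\|\cdot\|_a\leq\|\cdot\|_2+\|\cdot\|_r$, and unitarity and \eqref{strichartz} yield
\[
\|U(s)g\|_{L_s^q([t,t+1];L^a)}\lesssim\|g\|_2.
\]
Now use \eqref{KS} with $b=r_c$, H\"older's inequality in $s$, and $s^{-\alpha q}\leq t^{-2}$.
\end{proof}

\section{Global existence and mass-supercritical scattering}\label{S:main}

In this section we prove Theorem~\ref{T}, apart from scattering at $p=\frac4d$. We begin with two reductions.

First, it suffices to work forward in time. The antilinear involution $Rf=U(-1)\bar f$ of $\Sigma$ satisfies $U(\sigma)Rf=\overline{U(1-\sigma)f}$, so the substitution $\sigma\mapsto1-\sigma$ shows that $R$ commutes with the right-hand side of \eqref{nls}. Hence $\tilde u(t)=Ru(-t)$ is a solution whenever $u$ is, and $U(-t)\tilde u(t)=R[U(t)u(-t)]$.

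Second, we move the initial time to $t=1$ and remove the linear flow. That is, we set $v(t)=U(-t)u(t-1)$ for $t\geq1$. Then $v(1)=U(-1)u_0\in\Sigma$, and \eqref{nls} becomes
\begin{equation}\label{ode}
iv'(t)=N_t(v(t)),\qtq{where}N_t(f)=\int_t^{t+1}U(-s)F(U(s)f)\,ds.
\end{equation}
Since $U(-t)u(t)=U(1)v(t+1)$, we must show that \eqref{ode} has a unique solution on $[1,\infty)$ and that this solution converges in $\Sigma$.

\begin{proposition}[Local theory]\label{P:local}
Given $v(1)\in\Sigma$, equation \eqref{ode} has a unique maximal solution $v\in C([1,T_*);\Sigma)$. It is locally Lipschitz and a.e.\ differentiable as a $\Sigma$-valued function, and $\|v(t)\|_2$ is constant. If $T_*<\infty$, then $\|xv(t)\|_2$ is unbounded on $[1,T_*)$.
\end{proposition}

\begin{proof}
By the dual of \eqref{strichartz}, followed by \eqref{chain}, H\"older's inequality, Lemma~\ref{L:decay}, and \eqref{strichartz},
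\begin{equation}\label{N1}
\|N_t(f)\|_\Sigma\lesssim\|\Lambda_sF(U(s)f)\|_{L_s^{q'}([t,t+1];L^{r'})}\lesssim\|\langle x\rangle f\|_2^p\|f\|_\Sigma
\end{equation}
uniformly in $t\geq1$. Using $|F(z)-F(\zeta)|\lesssim(|z|+|\zeta|)^p|z-\zeta|$ in place of the chain rule, we likewise obtain
\begin{equation}\label{N2}
\|N_t(f)-N_t(g)\|_2\lesssim(\|f\|_\Sigma+\|g\|_\Sigma)^p\|f-g\|_2.
\end{equation}

Let $t_0\geq1$ and $\|f\|_\Sigma\leq K$. The functions $v\in C([t_0,t_0+\delta];L^2)$ with $\sup_t\|v(t)\|_\Sigma\leq2K$ form a complete metric space under the $L_t^\infty L_x^2$ distance. For such $v$, the function $N_t(v(t))$ is bounded in $\Sigma$ and continuous in $H^{-1}$. It is therefore weakly continuous, and so Bochner integrable, in $\Sigma$. By \eqref{N1} and \eqref{N2}, the map
\[
v\mapsto f-i\int_{t_0}^tN_\tau(v(\tau))\,d\tau
\]
is a contraction of this space when $\delta$ is a small multiple of $K^{-p}$. Its fixed point is the integral of a bounded $\Sigma$-valued function, which gives the stated regularity.

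Uniqueness follows from \eqref{N2} and Gronwall's inequality. The $L^2$-norm is conserved because $\langle N_t(f),f\rangle$ is real. Finally, if $T_*<\infty$ and $\|xv\|_2$ is bounded, then \eqref{N1} and Gronwall's inequality bound $\|v\|_\Sigma$, and the solution extends past $T_*$.
\end{proof}

From now on $v$ denotes this solution, and implicit constants may depend on $v(1)$. We define
\[
H(t,f)=\tfrac1{p+2}\int_t^{t+1}\|U(s)f\|_{p+2}^{p+2}\,ds.
\]
As $H^1\subset L^{p+2}$, this functional is $C^1$ on $[1,\infty)\times\Sigma$. It is convex in $f$, with differential $g\mapsto\Re\langle N_t(f),g\rangle$. The potential and pseudoconformal energies of $v$ are the locally Lipschitz functions
\[
h(t)=H(t,v(t))\qtq{and}\E(t)=\tfrac18\|xv(t)\|_2^2+t^2h(t).
\]

\begin{lemma}[Pseudoconformal energy estimate]\label{L:PC}
For a.e.\ $t\in[1,T_*)$,
\[
\E'(t)\leq(2-\kappa)\,t\,h(t)-\tfrac{2t+1}{p+2}\|U(t+1)v(t)\|_{p+2}^{p+2}.
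\]
\end{lemma}

\begin{proof}
Fix a time $t$ at which \eqref{ode} holds in $\Sigma$. Write $f=v(t)$, $N=N_t(f)$, and $P(s)=\frac1{p+2}\|U(s)f\|_{p+2}^{p+2}$. Since $v'=-iN$ and $\Re\langle N,-iN\rangle=0$,
\begin{equation}\label{dh}
h'(t)=P(t+1)-P(t).
\end{equation}
Since $xN$ and $xf$ belong to $L^2$, dominated convergence gives
\begin{equation}\label{dx}
\tfrac d{dt}\tfrac18\|xv\|_2^2=\tfrac14\Re\langle xN,ixf\rangle=\tfrac d{da}\big|_{a=0}\Re\langle N,M_af\rangle.
\end{equation}

To evaluate the right-hand side, we compute how $M_a$ acts on $H$. The explicit kernel of $U(s)$ shows that $|U(s)f(x)|=(2s)^{-d/2}|\widehat{M_{1/s}f}(\frac x{2s})|$. Thus
\begin{equation}\label{Q}
P(s)=s^{-2-\kappa}Q(\tfrac1s),\qtq{where}Q(\tau)=\tfrac{2^{-dp/2}}{p+2}\|\widehat{M_\tau f}\|_{p+2}^{p+2}.
\end{equation}
In particular, $Q$ is continuous on $(0,\infty)$. Replacing $f$ by $M_af$ replaces $Q(\tau)$ by $Q(\tau+a)$. For small $|a|$, the substitution $\tau=a+\frac1s$ therefore yields
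\begin{equation}\label{translate}
H(t,M_af)=\int_{a+\frac1{t+1}}^{a+\frac1t}(\tau-a)^\kappa Q(\tau)\,d\tau,
\end{equation}
which is differentiable in $a$.

By convexity, $H(t,M_af)-\Re\langle N,M_af\rangle$ is minimized at $a=0$, so its two terms have the same derivative there. Hence \eqref{dx} and \eqref{translate} give
\[
\tfrac d{dt}\tfrac18\|xv\|_2^2=t^2P(t)-(t+1)^2P(t+1)-\kappa\int_{\frac1{t+1}}^{\frac1t}\tau^{\kappa-1}Q(\tau)\,d\tau.
\]
The last integral is at least $t\,h(t)$, because $\tau^{-1}\geq t$. It remains to add $(t^2h)'=2th+t^2h'$ and use \eqref{dh}.
\end{proof}

The negative term at time $t+1$ is needed only in Section~\ref{S:critical}. For now we discard it.

\begin{proposition}[Weighted bounds]\label{P:bound}
We have $T_*=\infty$. If $p>\frac4d$, then
\begin{equation}\label{bounded}
\sup_{t\geq1}\|xv(t)\|_2<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{L:PC} gives $\E'\leq2\E/t$. Thus $\E\lesssim t^2$, and $T_*=\infty$ by Proposition~\ref{P:local}. Next, conservation of mass and \eqref{KS} with $a=2$, $b=p+2$, and $\alpha=\frac{2+\kappa}{p+2}\leq1$ imply
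\begin{equation}\label{superlinear}
h\lesssim(t^{-1}\|xv\|_2)^{2+\kappa}\lesssim(t^{-2}\E)^{1+\kappa/2}.
\end{equation}

If $\kappa\geq2$, then $\E$ is nonincreasing. If $0<\kappa<2$, then $\E'\leq(2-\kappa)\E/t$, so that $t^{-2}\E\lesssim t^{-\kappa}$. Inserting this in \eqref{superlinear}, we find
\[
\E'\leq2th\lesssim t^{-1}(t^{-2}\E)^{\kappa/2}\,\E\lesssim t^{-1-\kappa^2/2}\,\E.
\]
The coefficient is integrable on $[1,\infty)$, so $\E$ is bounded.
\end{proof}

The last step applies to every power in Theorem~\ref{T}, including $p=\frac4d$.

\begin{proposition}[Scattering]\label{P:scatter}
If \eqref{bounded} holds, then $v(t)$ converges in $\Sigma$ as $t\to\infty$.
\end{proposition}

\begin{proof}
For an interval $I\subset[1,\infty)$, let
\[
\Omega_I=\{(t,s):t\in I,\ t\leq s\leq t+1\}.
\]
Every section of this strip, with $t$ or $s$ fixed, has length at most one. Put $w(t,s)=U(s)v(t)$ and $g(t,s)=\|\Lambda_sF(w(t,s))\|_{r'}$. Integrating \eqref{ode} gives
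\begin{equation}\label{duhamel}
\Lambda v(t_2)-\Lambda v(t_1)=-i\iint_{\Omega_{[t_1,t_2]}}U(-s)\Lambda_sF(w(t,s))\,ds\,dt.
\end{equation}

Let $I=[T,T']$ and
\[
Z=\|\Lambda_sw\|_{L^q(\Omega_I;L^r)}=\|U(s)\Lambda v(t)\|_{L^q(\Omega_I;L^r)}.
\]
Applying \eqref{strichartz} for each fixed $t$ shows that $Z<\infty$. By Lemma~\ref{L:decay} and \eqref{bounded}, we have $\|w\|_{L^q(\Omega_I;L^{r_c})}^q\lesssim T^{-1}$. Hence \eqref{chain} and H\"older's inequality yield
\begin{equation}\label{g}
\|g\|_{L^{q'}(\Omega_I)}\lesssim T^{-p/q}Z.
\end{equation}

Now set $G(s)=\int\mathbf 1_{\Omega_I}(t,s)\,g(t,s)\,dt$. H\"older's inequality on each section gives $\|G\|_{L^{q'}(\R)}\leq\|g\|_{L^{q'}(\Omega_I)}$. By \eqref{duhamel} and \eqref{dispersive},
\[
\|U(s)\Lambda v(t)\|_r\lesssim\|U(s)\Lambda v(T)\|_r+\int_\R|s-\sigma|^{-2/q}G(\sigma)\,d\sigma\qtq{on}\Omega_I.
\]
The right-hand side depends only on $s$, so its norm in $L^q(\Omega_I)$ is at most its norm in $L^q(\R)$. Thus \eqref{strichartz}, \eqref{HLS}, and \eqref{g} imply
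\[
Z\leq C\|v(T)\|_\Sigma+CT^{-p/q}Z,
\]
with $C$ independent of $T$ and $T'$. We fix $T$ so that $CT^{-p/q}\leq\frac12$, absorb the last term, and let $T'\to\infty$. By \eqref{g}, we obtain $g\in L^{q'}(\Omega_{[T,\infty)})$.

Finally, pair \eqref{duhamel} with a unit vector $\phi$ in $L^2$. As $\|U(s)\phi\|_{L^q(\Omega_{[1,\infty)};L^r)}\lesssim1$ by \eqref{strichartz}, we conclude that
\[
\sup_{t_2>t_1}\|v(t_2)-v(t_1)\|_\Sigma\lesssim\|g\|_{L^{q'}(\Omega_{[t_1,\infty)})}\to0\qtq{as}t_1\to\infty.\qedhere
\]
\end{proof}

Propositions~\ref{P:local}--\ref{P:scatter} give global existence and uniqueness for all powers in Theorem~\ref{T}. For $p>\frac4d$ they also give scattering, with $u_+=U(1)\lim_{t\to\infty}v(t)$. The scattering states are unique because they are limits.

\section{Scattering in the mass-critical case}\label{S:critical}

In this section we finish the proof of Theorem~\ref{T}. By Proposition~\ref{P:scatter}, it is enough to establish the following.

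\begin{proposition}[Mass-critical weighted bound]\label{P:critical}
The bound \eqref{bounded} also holds when $p=\frac4d$.
\end{proposition}

As before, we first gain a small power of $t$ over the bound $\E\lesssim t^2$. This gain then implies that the two terms in Lemma~\ref{L:PC} nearly cancel. The underlying principle, that the averaging in \eqref{nls} is negligible for widely spread solutions, is also the basis of \cite{Murphy}.

\begin{proof}
Here $\kappa=0$, so \eqref{superlinear} reads $t^2h\lesssim\|xv\|_2^2$. Consequently $t^2h\leq(1-c)\E$ for some constant $c\in(0,1)$. Lemma~\ref{L:PC} gives $\E'\leq2(1-c)\E/t$, and hence
\begin{equation}\label{gain}
t^{-1}\|xv(t)\|_2\lesssim t^{-c}.
\end{equation}

Fix $t$, put $f=v(t)$, and let $Q$ be as in \eqref{Q}. Set $\tau_0=\frac1{t+1}$ and $I=[\tau_0,\frac1t]$. Then $h=\int_IQ\,d\tau$, $t|I|=\tau_0$, and $(2t+1)P(t+1)=(2\tau_0-\tau_0^2)Q(\tau_0)$. For a.e.\ $t$, Lemma~\ref{L:PC} therefore yields
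\begin{equation}\label{osc}
\E'\leq2\tau_0\max_{\tau\in I}|Q(\tau)-Q(\tau_0)|+\tau_0^2\,Q(\tau_0).
\end{equation}

By \eqref{GN} and Plancherel's theorem, $\|\hat\phi\|_{p+2}\lesssim\|\phi\|_2^{1-\alpha}\|x\phi\|_2^\alpha$ with $\alpha=\frac2{p+2}<1$. For $\tau\in I$, the inequalities $|e^{i\theta}-1|\leq2|\theta|^{1/2}$, $|I|\leq t^{-2}$, and \eqref{gain} give
\[
\|M_\tau f-M_{\tau_0}f\|_2\leq|\tau-\tau_0|^{1/2}\|xf\|_2\lesssim t^{-c}.
\]
Moreover, $\|xM_\tau f\|_2=\|xf\|_2\lesssim\E^{1/2}$. It follows that
\[
\|\widehat{M_\tau f}\|_{p+2}\lesssim\E^{\frac1{p+2}}\qtq{and}\|\widehat{M_\tau f}-\widehat{M_{\tau_0}f}\|_{p+2}\lesssim t^{-c(1-\alpha)}\E^{\frac1{p+2}}.
\]
Thus $Q(\tau_0)\lesssim\E$ and $|Q(\tau)-Q(\tau_0)|\lesssim t^{-c(1-\alpha)}\E$. Now \eqref{osc} gives $\E'\lesssim t^{-1-c(1-\alpha)}\E$, and so $\E$ is bounded.
\end{proof}

\end{document}
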